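\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dg}{\bar\nabla}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\CRE}{\mathcal{CRE}_T}
\renewcommand{\phi}{\varphi}

\title[The Boltzmann gradient flow by truncation]{A truncation approach to the gradient flow structure of the Boltzmann equation}
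\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erbar's characterization of the spatially homogeneous Boltzmann equation as a gradient flow of the entropy. The chain rule for the entropy, previously obtained by smoothing in velocity and time, follows from a truncation of the logarithm and one change of variables. The argument requires only a first moment and a linear upper bound on the collision kernel. In particular, it covers hard spheres.
\end{abstract}

\maketitle

\section{Introduction}

Following Otto \cite{O01}, many dissipative equations have been understood as steepest descents of an entropy. For the spatially homogeneous Boltzmann equation such a description was found by Erbar \cite{Erb}: among all curves of probability densities, the solutions are singled out by a balance between entropy, dissipation and an action measuring the rate of collisions. The difficulty lies in differentiating the entropy along an arbitrary curve of finite action. In \cite{Erb} this is done by regularizing the curve in three ways and then removing the regularizations one at a time.

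In this article we show that the curve need not be regularized at all. It suffices to truncate the logarithm and to apply the dominated convergence theorem. The resulting proof is self-contained, and it works under weaker assumptions on both the kernel and the curve.

\subsection{The Boltzmann equation and its variational characterization}

Let $d\ge2$ and $\Omega=\R^d\times\R^d\times S^{d-1}$. Integrals over $\Omega$ are taken with respect to $\dd v\dd v_*\dd\omega$. The homogeneous Boltzmann equation reads
\begin{equation}\label{eq:boltz}
 \partial_tf=Q(f)=\int_{\R^d}\int_{S^{d-1}}\big[f'f'_*-ff_*\big]B(v-v_*,\omega)\dd\omega\dd v_*\;,
\end{equation}
where $f,f_*,f',f'_*$ are the values of the density at $v$, $v_*$ and
\[
 v'=v-\big((v-v_*)\cdot\omega\big)\omega\;,\qquad v'_*=v_*+\big((v-v_*)\cdot\omega\big)\omega\;.
\]
We assume that $B$ is invariant under collisions and grows at most linearly, see Assumption \ref{ass:B}. Throughout we abbreviate
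\[
 F=ff_*\;,\qquad F'=f'f'_*\;,\qquad \dg\phi=\phi'+\phi'_*-\phi-\phi_*\;,\qquad \jp v=\sqrt{1+|v|^2}\;.
\]
The entropy, the dissipation and the first moment of $f$ are
\[
 \cH(f)=\int f\log f\;,\qquad D(f)=\frac14\int_\Omega (F-F')\log\frac F{F'}\,B\;,\qquad m(f)=\int\jp vf\;.
\]
A \emph{collision rate} for a curve $(f_t)_{t\in[0,T]}$ is a function $U$ on $[0,T]\times\Omega$ such that
\begin{equation}\label{eq:cre-intro}
 \frac{\mathrm d}{\mathrm dt}\int\phi f_t=\frac14\int_\Omega\dg\phi\,U_t
\end{equation}
for all test functions $\phi$. The weak form of \eqref{eq:boltz} says that
\[
 U^f:=(F-F')B
\]
is a collision rate. With $\Lambda(f)$ the logarithmic mean of $F$ and $F'$, the \emph{action} of the curve is
\[
 \cA_T(f)=\inf_U\ \frac14\int_0^T\int_\Omega\frac{|U_t|^2}{\Lambda(f_t)B}\dd t\;,
\]
where $U$ ranges over its collision rates. Precise definitions are given in Sections \ref{sec:prelim} and \ref{sec:cre}. We consider curves satisfying
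\begin{equation}\label{eq:moment}
 m(f_t)<\infty\quad\forall t\in[0,T]\;,\qquad\int_0^Tm(f_t)\dd t<\infty\;.
\end{equation}

\begin{theorem}\label{thm:main}
Let $B$ satisfy Assumption \ref{ass:B}, and let $(f_t)_{t\in[0,T]}$ be a curve of probability densities satisfying \eqref{eq:moment} and $\cH(f_0)<\infty$. Then
\[
 J_T(f):=\cH(f_T)-\cH(f_0)+\frac12\int_0^TD(f_t)\dd t+\frac12\cA_T(f)\ge0\;.
\]
Equality holds if and only if $(f_t)_t$ solves the Boltzmann equation.
\end{theorem}

This contains \cite[Thms.~1.1, 4.3]{Erb}. There $d\geq3$, the kernel $B(k,\omega)$ is continuous in $k$ and bounded above and below by multiples of $\jp k^\gamma$ for some $\gamma\le1$, and \eqref{eq:moment} is required for the moment of order $2+\max(\gamma,0)$. Remarks \ref{rem:measures} and \ref{rem:energy} check that the notions of action and of solution agree with those of \cite{Erb}.

The same argument yields the non-quadratic version \cite[Thm.~1.2]{Erb}. Here the action and the dissipation are replaced by functionals $\cR$ and $D_{\Psi^*}$ built from a pair of conjugate convex functions. They are defined at the end of Section \ref{sec:var}.

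\begin{theorem}\label{thm:gen}
In the setting of Theorem \ref{thm:main}, let Assumption \ref{ass:gen} hold and let $U$ be a collision rate for $(f_t)_t$. Then
\[
 \cL_T(f,U):=\cH(f_T)-\cH(f_0)+\int_0^T\big[D_{\Psi^*}(f_t)+\cR(f_t,U_t)\big]\dd t\ge0\;.
\]
Equality holds if and only if $(f_t)_t$ solves the Boltzmann equation and $U=U^f$ a.e.
\end{theorem}

\subsection{Truncation of the logarithm}

Both theorems rest on taking $\phi=\log f_t$ in \eqref{eq:cre-intro}. There is no difficulty in taking $\phi=\ell_n(f_t)$, where $\ell_n$ is the logarithm cut off at the levels $\pm n$. The obstacle to letting $n\to\infty$ is that truncation can increase the four-point difference $\dg$. If $\log f$ takes the values $2n,0$ before a collision and $n,n$ after it, then $\dg\log f=0$, but $\dg\ell_n(f)=n$.

We therefore split $\dg\log f$ into two increments,
\[
 \dg\log f=\log\frac{f'_*}{f}+\log\frac{f'}{f_*}\;.
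\]
Truncation shrinks each increment, so it can do harm only if the two cancel each other. In that case one of them is positive. But a collision rarely moves a particle to a place of much higher density: the positive parts of the increments have an exponential moment under the weight $FB$, and this moment is bounded by a multiple of $m(f)$, whatever the regularity or the entropy of $f$. This is Lemma \ref{lem:key}, and it provides the required majorant.

\subsection{Connection to the literature}

The gradient structure and the statements above, under the stronger assumptions just described, are due to Erbar \cite{Erb}. The logarithmic mean had been used by Maas \cite{Ma11} and Mielke \cite{Mie11} for Markov chains and reaction systems. The proof of the chain rule in \cite{Erb} convolves the curve with a Maxwellian, mollifies it in time, and adds a small multiple of a positive density. The lower bound on $B$ is needed there to compare $B$ with its own convolution. The case of equality uses an optimal collision rate, which is obtained by weak$^*$ compactness and lower semicontinuity. None of these steps is needed below. The result is applied in \cite{Erb} to the convergence of Kac's random walk, which we do not revisit, and it is extended to a fuzzy Boltzmann equation in \cite{EH}.

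For hard spheres, Basile, Benedetto, Bertini and Heydecker \cite[Prop.~3.1]{BBBH} prove a chain rule along paths with bounded energy and finite large deviation cost, again by smoothing in velocity and time. The variational formulation of Basile, Benedetto and Orrieri \cite{BBO} relies on that result; see \cite{BB} for non-reversible models. For solutions of the Boltzmann equation, the entropy identity is due to Lu \cite{Lu99}.

Two ingredients of our proof are borrowed. Truncating the logarithm is a familiar step for linear jump processes, where only two-point differences occur \cite{BBB,PRST}. The change of variables in Lemma \ref{lem:key} is of the kind underlying the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW} and the convolution inequalities for the gain operator \cite{ACG}. The idea that the dissipation controls one-particle increments up to a moment also appears in \cite{ADVW}, in the study of non-cutoff kernels. What is new here, to our knowledge, is the use of such an estimate to dominate the truncations along arbitrary curves of finite action.

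\subsection{Organization}

Section \ref{sec:prelim} fixes conventions and contains the estimate on increments. Section \ref{sec:cre} treats the collision rate equation and the action. The chain rule and the two theorems are proved in Section \ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Collision kernel, entropy and dissipation}

For fixed $\omega$, the map $(v,v_*)\mapsto(v',v'_*)$ is an orthogonal involution of $\R^{2d}$. Hence $\tau(v,v_*,\omega):=(v',v'_*,\omega)$ is a measure preserving involution of $\Omega$. It exchanges $F$ and $F'$ and reverses the sign of $\dg\phi$.

\begin{assumption}\label{ass:B}
The kernel $B:\R^d\times S^{d-1}\to[0,\infty)$ is Borel, the function $B(v-v_*,\omega)$ on $\Omega$ is invariant under $\tau$, and $B(k,\omega)\le c_B\jp k$ for some constant $c_B$.
\end{assumption}

The letter $C$ denotes constants depending only on $d$ and $c_B$. Densities are finite Borel functions. Since $\jp{v-v_*}\le\jp v+\jp{v_*}$, every probability density satisfies
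\begin{equation}\label{eq:mass}
 \iint ff_*\jp{v-v_*}\dd v\dd v_*\le2m(f)\;,\qquad\int_\Omega(F+F')B\le Cm(f)\;.
\end{equation}

The logarithmic mean $\Lambda(a,b)=\int_0^1a^\alpha b^{1-\alpha}\dd\alpha$ is at most $\max(a,b)$ and vanishes exactly when $ab=0$. We set $\Lambda(f)=\Lambda(F,F')$, so that
\begin{equation}\label{eq:logmean}
 \Lambda(f)\,\dg\log f=F'-F\qquad\text{on }\{FF'>0\}\;.
\end{equation}
As usual, the expression $(F-F')\log(F/F')$ in $D(f)$ equals $0$ if $F=F'=0$, and $+\infty$ if exactly one of $F,F'$ vanishes. We use the convention $0\cdot\infty=0$.

For $n\in\mathbb N$ and $r\in\R$ define
\[
 \ell_n(r)=\log\min\big\{e^n,\max\{e^{-n},r\}\big\}\;,\qquad\beta_n(r)=\int_0^r\ell_n(\rho)\dd\rho\;.
\]

\begin{lemma}\label{lem:entropy}
If $f$ is a probability density with $m(f)<\infty$, then $\cH(f)\in(-\infty,+\infty]$ and $\int\beta_n(f)\to\cH(f)-1$ as $n\to\infty$.
\end{lemma}

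\begin{proof}
From $r\log(e^{-|v|}/r)\le e^{-|v|}$ we get $f\log^-f\le|v|f+e^{-|v|}$, which is integrable. Write $\ell_n=\min(\log^+,n)-\min(\log^-,n)$ and apply monotone convergence to each of the two parts. The second has the finite limit $\int[f\log^-f+\min(f,1)]$. Since $\int_0^r\log\rho\dd\rho=r\log r-r$, the claim follows.
\end{proof}

\subsection{An exponential moment for increments}

On the set $\{F>0\}$ we define
\begin{equation}\label{eq:X}
 X:=\log\max\Big\{1,\ \frac{f'_*}{f},\ \frac{f'}{f_*}\Big\}\;.
\end{equation}

\begin{lemma}\label{lem:key}
Let $s=1/(2d+3)$. For every probability density $f$ we have
\[
 \int_{\{F>0\}}e^{sX}FB\le Cm(f)\;.
\]
\end{lemma}

\begin{proof}
Put $z=v-v_*$ and $c=|z\cdot\omega|/|z|\in[0,1]$, so that $v'_*=v_*+(z\cdot\omega)\omega$. For Borel $h\ge0$ we have
\begin{equation}\label{eq:cov}
 \int_{S^{d-1}}\int_{\R^d}h\big((z\cdot\omega)\omega\big)\,c^d\dd z\dd\omega=|S^{d-1}|\int_{\R^d}h(w)\dd w\;.
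\end{equation}
Indeed, write $z=r\sigma$ with $\sigma\in S^{d-1}$. The substitution $\rho=cr$ turns the radial integral into $\int_0^\infty h(\pm\rho\omega)\rho^{d-1}\dd\rho$, where $\pm$ is the sign of $\sigma\cdot\omega$. Each sign occurs for half of all $\sigma$, so integration over $\sigma$ and then over $\omega$ gives \eqref{eq:cov}.

Note that $c\jp z\le\jp{cz}=\jp{(z\cdot\omega)\omega}$. For fixed $v_*$ we apply \eqref{eq:cov} to $h(w)=f(v_*+w)\jp w$. Together with \eqref{eq:mass} this yields
\begin{equation}\label{eq:gain}
 \int_\Omega c^{d+1}f'_*f_*\jp z\le|S^{d-1}|\iint f(v_*+w)f(v_*)\jp w\dd w\dd v_*\le Cm(f)\;.
\end{equation}
Our choice of $s$ means that $(d+1)s=(1-s)/2$. Hence, by the weighted inequality of arithmetic and geometric means,
\[
 f^{1-s}(f'_*)^s=\big(c^{-1/2}f\big)^{1-s}\big(c^{d+1}f'_*\big)^s\le c^{-1/2}f+c^{d+1}f'_*\;.
\]
Multiply by $f_*\jp z$ and integrate. The integral $\int_{S^{d-1}}c^{-1/2}\dd\omega$ is finite and independent of $z\ne0$. Thus \eqref{eq:mass} and \eqref{eq:gain} give
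\[
 \int_{\{F>0\}}\Big(\frac{f'_*}f\Big)^sF\jp z\le Cm(f)\;.
\]
Exchanging $v$ and $v_*$ also exchanges $v'$ and $v'_*$, so the same bound holds for $f'/f_*$. We conclude using $e^{sX}\le1+(f'_*/f)^s+(f'/f_*)^s$ and $B\le c_B\jp z$.
\end{proof}

\section{Collision rates and their action}\label{sec:cre}

From now on a \emph{curve} is a Borel function $(t,v)\mapsto f_t(v)$ on $[0,T]\times\R^d$ such that each $f_t$ is a probability density and \eqref{eq:moment} holds.

\subsection{The collision rate equation}

\begin{definition}\label{def:cre}
We call $U\in L^1([0,T]\times\Omega)$ a collision rate for the curve $f$, and write $(f,U)\in\CRE$, if
\begin{equation}\label{eq:cre}
 \int\phi\,(f_t-f_0)=\frac14\int_0^t\int_\Omega\dg\phi\,U_r\dd r\qquad\forall t\in[0,T],\ \phi\in C_c^\infty(\R^d)\;.
\end{equation}
The curve solves the Boltzmann equation if $(f,U^f)\in\CRE$.
\end{definition}

Observe that $U^f$ is integrable for every curve, by \eqref{eq:mass} and \eqref{eq:moment}. Given $U\in L^1(\Omega)$, put $V=U\circ\tau-U$ and
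\[
 KU(v)=\frac14\int_{\R^d}\int_{S^{d-1}}\big[V(v,w,\omega)+V(w,v,\omega)\big]\dd\omega\dd w\;.
\]
Then $\|KU\|_{L^1}\le\|U\|_{L^1}$, and the invariance of the measure under $\tau$ gives
\begin{equation}\label{eq:dual}
 \int\phi\,KU=\frac14\int_\Omega\dg\phi\,U\qquad\text{for all bounded Borel }\phi\;.
\end{equation}
So \eqref{eq:cre} says that $f_t=f_0+\int_0^tKU_r\dd r$ in $L^1(\R^d)$. In particular, $f\in C([0,T];L^1)$ and \eqref{eq:cre} extends to all bounded Borel $\phi$. If $B(-k,\omega)=B(k,\omega)$, as for physical kernels, then $KU^f=Q(f)$.

\begin{lemma}[Truncated chain rule]\label{lem:bounded}
If $(f,U)\in\CRE$, then for all $n\in\mathbb N$ and $t\in[0,T]$
\begin{equation}\label{eq:bounded}
 \int\beta_n(f_t)-\int\beta_n(f_0)=\frac14\int_0^t\int_\Omega\dg\ell_n(f_r)\,U_r\dd r\;.
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $v$, the function $t\mapsto g_t(v):=f_0(v)+\int_0^tKU_r(v)\dd r$ is absolutely continuous. Since $\beta_n$ is $C^1$ with bounded derivative $\ell_n$, we have
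\[
 \beta_n(g_t(v))-\beta_n(f_0(v))=\int_0^t\ell_n(g_r(v))\,KU_r(v)\dd r\;.
\]
Integrate over $v$ and use Fubini's theorem. For each $r$ we have $g_r=f_r$ a.e., so \eqref{eq:dual} with $\phi=\ell_n(f_r)$ gives the claim.
\end{proof}

\subsection{The action}

\begin{definition}\label{def:action}
For a probability density $f$ and $U\in L^1(\Omega)$ we set
\[
 \cA(f,U)=\frac14\int_\Omega\frac{U^2}{\Lambda(f)B}\;,
\]
where $0/0=0$ and $u^2/0=+\infty$ for $u\ne0$. The action of a curve is
\[
 \cA_T(f)=\inf\Big\{\int_0^T\cA(f_t,U_t)\dd t\ :\ (f,U)\in\CRE\Big\}\;,\qquad\inf\emptyset=+\infty\;.
\]
\end{definition}

Thus a rate of finite action vanishes a.e.\ on $\{\Lambda(f)B=0\}$. By \eqref{eq:logmean} and our conventions,
\begin{equation}\label{eq:DA}
 D(f)=\cA(f,U^f)\qquad\text{in }[0,+\infty]\;.
\end{equation}

\begin{remark}\label{rem:measures}
In \cite{Erb} the rates are finite signed measures $\cU_t$ on $\Omega$. Their action is the integral of $u^2/(4\Lambda(a,b))$, where $a,b,u$ are the densities of $FB$, $F'B$ and $\cU_t$ with respect to a common dominating measure. This leads to the same value of $\cA_T(f)$. Indeed, on the singular part of $\cU_t$ we have $a=b=0\ne u$, so a nonzero singular part has infinite action. If the time integral of the action is finite, then $\cU_t\dd t$ therefore has a density $U\in L^1([0,T]\times\Omega)$, and the two expressions agree by the homogeneity of $\Lambda$.
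\end{remark}

\section{Variational characterization}\label{sec:var}

We begin with the chain rule. The product $\dg\log f\,U$ is understood to be zero wherever $U=0$.

\begin{proposition}[Chain rule]\label{prop:chain}
Let $(f,U)\in\CRE$ satisfy $\cH(f_0)<\infty$ and
\begin{equation}\label{eq:chain-hyp}
 \int_0^T\sqrt{D(f_t)+m(f_t)}\,\sqrt{\cA(f_t,U_t)}\dd t<\infty\;.
\end{equation}
Then $\dg\log f\,U\in L^1([0,T]\times\Omega)$, and for all $t\in[0,T]$
\begin{equation}\label{eq:chain}
 \cH(f_t)-\cH(f_0)=\frac14\int_0^t\int_\Omega\dg\log f_r\,U_r\dd r\;.
\end{equation}
\end{proposition}

The majorant for the proof comes from applying \eqref{eq:X} on that side of the collision where the product of the densities is larger. Set $Y=X$ on $\{F\ge F',\,F>0\}$, $Y=X\circ\tau$ on $\{F'>F\}$, and $Y=0$ on $\{F=F'=0\}$. Lemma \ref{lem:key} and the invariance of $B$ under $\tau$ give
\begin{equation}\label{eq:Y}
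 \int_\Omega e^{sY}\max(F,F')\,B\le Cm(f)\;.
\end{equation}

\begin{lemma}\label{lem:trunc}
For all $n\in\mathbb N$ we have
\begin{align}
 |\dg\ell_n(f)|&\le|\dg\log f|+2Y&&\text{on }\{FF'>0\}\;,\label{eq:dom}\\
 (F-F')\,\dg\ell_n(f)&\le2Y\max(F,F')&&\text{on }\Omega\;.\label{eq:onesided}
\end{align}
\end{lemma}

\begin{proof}
On $\{F>0\}$, the difference $\ell_n(f'_*)-\ell_n(f)$ lies between $0$ and $a:=\log(f'_*/f)\in[-\infty,X]$. Since $X\ge0$, it therefore lies between $a-X$ and $X$. The same holds for $\ell_n(f')-\ell_n(f_*)$ with $a$ replaced by $\log(f'/f_*)$. Adding the two bounds, we find
\[
 \dg\log f-2X\le\dg\ell_n(f)\le2X\qquad\text{on }\{F>0\}\;.
\]
This proves both claims on $\{F\ge F',\,F>0\}$. Composition with $\tau$ gives them on $\{F'>F\}$, and \eqref{eq:onesided} is trivial on $\{F=F'=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
By \eqref{eq:logmean}, \eqref{eq:Y} and $\Lambda(f)\le\max(F,F')$, at each time
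\[
 \int_{\{FF'>0\}}\big(|\dg\log f|+2Y\big)^2\Lambda(f)B\le C\big(D(f)+m(f)\big)\;.
\]
Since $m\ge1$, the action $\cA(f_t,U_t)$ is finite for a.e.\ $t$. Thus the Cauchy--Schwarz inequality and \eqref{eq:chain-hyp} show that
\begin{equation}\label{eq:majorant}
 U=0\ \text{ a.e.\ on }\{FF'=0\}\;,\qquad\big(|\dg\log f|+2Y\big)|U|\in L^1([0,T]\times\Omega)\;.
\end{equation}
Now let $n\to\infty$ in \eqref{eq:bounded}. By \eqref{eq:dom}, \eqref{eq:majorant} and dominated convergence, the right-hand side tends to that of \eqref{eq:chain}. By Lemma \ref{lem:entropy}, the left-hand side tends to $\cH(f_t)-\cH(f_0)$.
\end{proof}

The one-sided bound \eqref{eq:onesided} shows that solutions have integrable dissipation, so that the chain rule applies to them.

\begin{lemma}\label{lem:H}
If the curve $f$ solves the Boltzmann equation and $\cH(f_0)<\infty$, then $\int_0^TD(f_t)\dd t<\infty$.
\end{lemma}

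\begin{proof}
With $U=U^f$, identity \eqref{eq:bounded} becomes
\[
 \frac14\int_0^T\int_\Omega(F'-F)\,\dg\ell_n(f)\,B\dd t=\int\beta_n(f_0)-\int\beta_n(f_T)\;.
\]
The integrand converges pointwise to $(F-F')\log(F/F')B$, including at the points where $F$ or $F'$ vanishes. By \eqref{eq:onesided} it is bounded below by $-2Y\max(F,F')B$, which is integrable by \eqref{eq:Y} and \eqref{eq:moment}. Fatou's lemma and Lemma \ref{lem:entropy} give $\int_0^TD(f_t)\dd t\le\cH(f_0)-\cH(f_T)<\infty$.
\end{proof}

It remains to complete a square.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:entropy}, $J_T(f)$ is well defined in $(-\infty,+\infty]$. Suppose first that $\int_0^TD(f_t)\dd t$ and $\cA_T(f)$ are finite, and let $U$ be any collision rate of finite action. Then \eqref{eq:chain-hyp} holds. In view of \eqref{eq:DA}, both $U$ and $U^f$ vanish a.e.\ on $\{\Lambda(f)B=0\}$, while elsewhere $\dg\log f=-U^f/(\Lambda(f)B)$. The chain rule and \eqref{eq:DA} therefore give
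\[
 \cH(f_T)-\cH(f_0)+\frac12\int_0^T\big[D(f_t)+\cA(f_t,U_t)\big]\dd t=\frac12\int_0^T\cA(f_t,U_t-U^f_t)\dd t\;.
\]
Taking the infimum over all such $U$, we obtain
\begin{equation}\label{eq:square}
 J_T(f)=\frac12\inf_U\int_0^T\cA(f_t,U_t-U^f_t)\dd t\ge0\;.
\end{equation}
If one of the two quantities above is infinite, then $J_T(f)=+\infty$. This proves the inequality.

Assume that $J_T(f)=0$. Then \eqref{eq:square} applies, and we choose a minimizing sequence $U^k$. By the Cauchy--Schwarz inequality, \eqref{eq:mass} and \eqref{eq:moment},
\[
 \|U^k-U^f\|_{L^1([0,T]\times\Omega)}^2\le C\int_0^Tm(f_t)\dd t\;\int_0^T\cA(f_t,U^k_t-U^f_t)\dd t\longrightarrow0\;.
\]
Hence \eqref{eq:cre} passes to the limit and $(f,U^f)\in\CRE$, that is, $f$ is a solution.

Conversely, let $f$ be a solution. By Lemma \ref{lem:H} and \eqref{eq:DA}, the dissipation is integrable and $U^f$ is a collision rate of finite action. The choice $U=U^f$ in \eqref{eq:square} gives $J_T(f)=0$.
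\end{proof}

\begin{remark}\label{rem:energy}
Solutions in \cite[Thm.~4.3]{Erb} satisfy the weak formulation of Definition \ref{def:cre}. They are also required to be continuous in $L^1$, to have integrable dissipation, and to have bounded energy. The first two properties were shown above. The third is automatic under the hypotheses of that theorem, which include $B\le c_B\jp{v-v_*}^\gamma$ and the analogue of \eqref{eq:moment} for the moment of order $p=2+\max(\gamma,0)$. Indeed, $E:=|v|^2+|v_*|^2$ is invariant under $\tau$, so
\[
 \int_\Omega E\,|U^f|\le2\int_\Omega EFB\le C\int\jp v^pf\;,
\]
and the right-hand side is integrable in time. For $\phi_n=\min(|v|^2,n)$ we have $|\dg\phi_n|\le E$ and $\dg\phi_n\to0$ pointwise. Testing \eqref{eq:cre} with $\phi_n$ and letting $n\to\infty$ shows that the energy is conserved.
\end{remark}

\subsection*{Non-quadratic gradient structures}

We finally turn to Theorem \ref{thm:gen}. The following conditions are implied by those of \cite{Erb}, whose framework is adapted from \cite{PRST}.

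\begin{assumption}\label{ass:gen}
The function $\Psi^*:\R\to[0,\infty)$ is convex, differentiable, even and superlinear, $\Psi^*(0)=0$, and $\Psi$ is its convex conjugate. The function $\theta:[0,\infty)^2\to[0,\infty)$ is concave, symmetric and $1$-homogeneous, $\theta(0,\cdot)=0$, and
\begin{equation}\label{eq:compat}
 (\Psi^*)'(\log a-\log b)\,\theta(a,b)=a-b\qquad\forall a,b>0\;.
\end{equation}
The Borel function $G:[0,\infty)^2\to[0,\infty]$ vanishes exactly on the diagonal, and $G(a,b)=\Psi^*(\log a-\log b)\,\theta(a,b)$ for $a,b>0$.
\end{assumption}

Writing $\Theta=\theta(F,F')B$, we define
\[
 \cR(f,U)=\frac14\int_\Omega\Psi\Big(\frac U\Theta\Big)\Theta\;,\qquad D_{\Psi^*}(f)=\frac14\int_\Omega G(F,F')B\;.
\]
On $\{\Theta=0\}$, the first integrand is $0$ if $U=0$ and $+\infty$ otherwise. An example is given by $\theta(a,b)=\sqrt{ab}$, $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$ and $G(a,b)=2(\sqrt a-\sqrt b)^2$.

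\begin{proof}[Proof of Theorem \ref{thm:gen}]
Being concave and non-negative, $\theta$ is non-decreasing in each variable. Together with \eqref{eq:compat} this shows that $\theta>0$ on $(0,\infty)^2$, so that $\{\Theta=0\}=\{\Lambda(f)B=0\}$. With $\theta_1=\theta(1,1)$ we also have $\theta(a,b)\le\theta_1\max(a,b)$. For $\xi\ge0$, \eqref{eq:compat} gives
\[
 (\Psi^*)'(\xi)=\frac{e^\xi-1}{\theta(e^\xi,1)}\le\frac{e^\xi}{\theta_1}\;,\qquad\text{hence}\qquad\Psi^*(\xi)\le\frac{e^\xi}{\theta_1}\;.
\]

Suppose that $D_{\Psi^*}(f_t)+\cR(f_t,U_t)$ is integrable in time, since otherwise $\cL_T(f,U)=+\infty$. Then $U=0$ a.e.\ on $\{\Theta=0\}$. On $\{\Theta>0\}$, Young's inequality and the bounds above yield
\[
 |\dg\log f||U|\le\Psi\Big(\frac U\Theta\Big)\Theta+G(F,F')B\;,\qquad sY|U|\le\Psi\Big(\frac U\Theta\Big)\Theta+e^{sY}\max(F,F')B\;.
\]
By \eqref{eq:Y} we obtain \eqref{eq:majorant}, which is all that was used to derive \eqref{eq:chain}. Consequently
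\[
 \cL_T(f,U)=\frac14\int_0^T\int_\Omega I\dd t\;,\qquad I:=\Psi\Big(\frac U\Theta\Big)\Theta+G(F,F')B+\dg\log f\,U\;.
\]
On $\{\Theta>0\}$, Young's inequality gives $I\ge0$, with equality if and only if $U=(\Psi^*)'(-\dg\log f)\,\Theta$. By \eqref{eq:compat} this means $U=U^f$. On $\{\Theta=0,\,U=0\}$ we have $I=G(F,F')B\ge0$, with equality if and only if $U^f=0$. Thus $\cL_T(f,U)\ge0$, and equality forces $U=U^f$ a.e., so that $f$ is a solution.

Conversely, let $f$ be a solution and $U=U^f$. By Lemma \ref{lem:H} and \eqref{eq:DA}, $U$ vanishes a.e.\ on $\{\Theta=0\}$. The equality cases just described show that $I=0$ a.e. Hence $D_{\Psi^*}(f_t)+\cR(f_t,U_t)=D(f_t)$ for a.e.\ $t$, which is integrable. So the formula for $\cL_T$ above applies and gives $\cL_T(f,U)=0$.
\end{proof}

\end{document}
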